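# The Brauer–Manin obstruction on the Calabi–Yau threefolds of Hosono and Takagi

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Brauer–Manin obstruction, over every number field, on the Calabi–Yau threefolds $Y$ that parameterize rulings on the singular quadrics in a $4$-dimensional linear system in $\mathbb P^4$. There is never an obstruction to the Hasse principle, which answers a question of Hashimoto, Honigs, Lamarche and Vogt. When $Y$ has adelic points, weak approximation is obstructed if and only if, over some completion, the system contains a cone over a quadric surface without points. We also show that $Y$ and its derived partner have points over the same completions.

## 1. Introduction

For a smooth projective variety $Y$ over a number field $K$, the Brauer group cuts out a closed set of adelic points
$$\overline{Y(K)}\subseteq Y(\mathbb A_K)^{\operatorname{Br}}\subseteq Y(\mathbb A_K).$$
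If $Y(\mathbb A_K)\ne\emptyset$, there is a *Brauer–Manin obstruction to weak approximation* when the second inclusion is strict, and an obstruction *to the Hasse principle* when the middle set is empty. In this paper we decide when each occurs in a family of simply connected Calabi–Yau threefolds.

Let $P$ be a regular $4$-dimensional linear system of quadrics in $\mathbb P^4_K$ (see Section 2). Hosono and Takagi [HT1, HT2] studied the threefold $Y_P$ of singular quadrics in $P$ with a choice of ruling by planes. It carries a transcendental Brauer class $\alpha_P$ of order $2$.

Hashimoto, Honigs, Lamarche and Vogt [HHLV, Theorem 1] proved that $\emptyset\neq Y_P(\mathbb A_K)^{\alpha_P}\subsetneq Y_P(\mathbb A_K)$ under three hypotheses: $K=\mathbb Q$, the threefold has adelic points, and $P$ contains a real semidefinite quadric of rank $4$. Their key step is a topological proof that $\alpha_P$ vanishes at some real point. They asked whether $\alpha_P$ can obstruct the Hasse principle, which would require it to be nontrivial at every point over some $p$-adic field [HHLV, Remark 3.11]. Similar classes on K3 surfaces do obstruct the Hasse principle [HVA, BVA].

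Call a quadric in $\mathbb P^4$ an *anisotropic cone* if it is the cone over a smooth quadric surface with no rational point. Over $\mathbb R$ these are the semidefinite quadrics of rank $4$. Our main result replaces the hypotheses above by necessary and sufficient conditions.

**Theorem 1.** *Let $P$ be a regular linear system over a number field $K$.*

(a) *If $P$ contains a singular quadric over $K_v$ for every finite place $v$, then*
$$Y_P(\mathbb A_K)^{\operatorname{Br}}=Y_P(\mathbb A_K)^{\alpha_P}\neq\emptyset .$$
*Otherwise $Y_P(\mathbb A_K)=\emptyset$. In particular, $Y_P$ has no Brauer–Manin obstruction to the Hasse principle.*

(b) *In the first case, $Y_P(\mathbb A_K)^{\alpha_P}\subsetneq Y_P(\mathbb A_K)$ if and only if $P$ contains an anisotropic cone over some completion of $K$.*

A single quadric can guarantee both conditions, even if it gives no rational point of $Y_P$.

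**Corollary 2.** *If a regular system $P$ contains an anisotropic cone over $K$, then $\emptyset\neq Y_P(\mathbb A_K)^{\alpha_P}\subsetneq Y_P(\mathbb A_K)$.*

For example, weak approximation fails for every regular $P$ over $\mathbb Q$ containing $x_0^2+x_1^2+x_2^2-7x_3^2=0$. This quadric is indefinite, and its rulings are not defined over $\mathbb Q$.

Theorem 1 rests on a local result. We identify quadratic forms with symmetric matrices, and take orthogonal complements for the pairing $\operatorname{tr}(AB)$.

**Theorem 3.** *Let $F$ be a nonarchimedean local field of characteristic not $2$, with any residue characteristic. For any $5$-dimensional space $W$ of quadratic forms on $F^5$, the following are equivalent:*

1. *$W$ contains a nonzero singular form;*
2. *$W^\perp$ contains a nonzero matrix of rank at most $2$;*
3. *$W$ contains a nonzero form that vanishes on a plane $\mathbb P^2_F\subset\mathbb P^4_F$.*

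The closest results we know concern pencils over $p$-adic fields. Heath-Brown [HB] finds a member containing a plane in pencils in $\mathbb P^7$ whose base locus is smooth and has a point. Creutz and Viray [CV] find a member containing a line in pencils in $\mathbb P^4$. Colliot-Thélène [CT] gives other proofs of both. Such statements can fail at dyadic places, as Quertier's pencil in $\mathbb P^8$ shows [Q].

Put $E_v(P)=\{\operatorname{inv}_v\alpha_P(y):y\in Y_P(K_v)\}\subseteq\{0,\frac12\}$. Theorem 3 excludes $E_v(P)=\{\frac12\}$. The next result shows that there are no further hidden constraints.

**Theorem 4.** *A family $(E_v)$ of subsets of $\{0,\frac12\}$ equals $(E_v(P))$ for some regular $P$ over $K$ if and only if no $E_v$ is $\{\frac12\}$, $E_v\neq\emptyset$ for real $v$, and $E_v=\{0\}$ for complex $v$ and for almost all $v$. Each such family occurs with positive lower density among $5$-tuples of quadratic forms over $\mathcal O_K$.*

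Here tuples are ordered by the largest archimedean absolute value of a coefficient.

The threefold $Y_P$ is derived equivalent, but not birational, to a Reye congruence $X_P$ [HT2]. In [HHLV, Section 4] it is asked how their rational points compare. Neither local solubility nor the nonemptiness of the Brauer–Manin set can tell them apart.

**Corollary 5.** *For every place $v$, we have $X_P(K_v)\ne\emptyset$ if and only if $Y_P(K_v)\neq\emptyset$. Moreover, $X_P(\mathbb A_K)^{\operatorname{Br}}\ne\emptyset$ if and only if $Y_P(\mathbb A_K)^{\operatorname{Br}}\ne\emptyset$.*

We do not decide whether $Y_P(K)$ is dense in its Brauer–Manin set.

In Section 2 we recall the varieties and the evaluation of $\alpha_P$. In Section 3 we use a Fourier transform to pass from local points of $X_P$ to local points of $Y_P$. In Section 4 we produce a point where $\alpha_P$ is trivial from one where it is not. Section 5 completes the proofs.

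## 2. The threefolds $X$ and $Y$ and the class $\alpha$

### 2.1. The varieties

Write $P=\mathbb P(W)$, and let $\tilde X\subset\mathbb P^4\times\mathbb P^4$ be the common zero locus of the bilinear forms attached to $W$. The system is *regular* if $\tilde X$ is a smooth threefold disjoint from the diagonal. The quotient of $\tilde X$ by the exchange of factors is $X=X_P$. The map $(e,e')\mapsto ee'^{T}+e'e^T$ identifies $X$ with the locus of matrices of rank at most $2$ in $\mathbb P(W^\perp)$.

Let $H\subset P$ be the quintic of singular quadrics, and let $Z$ be the variety of pairs consisting of a quadric in $P$ and a plane on it. The Stein factorization $Z\to Y\to H$ defines $Y=Y_P$. We use the following facts from [HHLV, Section 2], which builds on work of Hosono–Takagi and Addington. The proofs apply over any number field.

* The threefold $Y$ is smooth, projective and geometrically integral. The quadrics in $H$ have rank $3$ or $4$, and generically $4$. A point of rank $4$ lifts to $Y$ exactly when the corresponding quadric surface has square discriminant.
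* The map $Z\to Y$ is a smooth conic bundle, and $\alpha=\alpha_P$ is its class.
* We have $\operatorname{Pic}Y_{\bar K}\simeq\mathbb Z$ and $\operatorname{Br}Y_{\bar K}=\langle\alpha\rangle\simeq\mathbb Z/2$. Hence $\operatorname{Br}Y$ is generated by $\alpha$ and constant classes.

### 2.2. Evaluation of $\alpha$

Call a space of quadratic forms in five variables *planar* if it contains a nonzero form vanishing on a plane over the ground field. Equivalently, it contains a nonzero form $a_1b_1+a_2b_2$ with $a_i,b_i$ linear. Over a local field, planarity is a closed condition on the Grassmannian, because the spaces of quadrics and of planes are compact.

An anisotropic quaternary form over a local field has square discriminant. Over a nonarchimedean local field it is unique up to isometry. An isotropic quaternary form of square discriminant is hyperbolic.

**Lemma 2.1.** *We have $0\in E_v(P)$ if and only if $W\otimes K_v$ is planar, and this holds for all archimedean $v$. We have $\frac12\in E_v(P)$ if and only if $P$ contains an anisotropic cone over $K_v$.*

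*Proof.* Both conditions in the first equivalence say that $Z(K_v)\ne\emptyset$. This is clear over $\mathbb C$. By [HHLV, Lemma 2.5], every $5$-dimensional space defined over $\mathbb Q$ is planar over $\mathbb R$. By closedness, so is every real one.

Evaluation is locally constant and $Y$ is smooth, so every value is attained at a point of rank $4$. There the fiber of $Z$ is a ruling of a quadric surface of square discriminant. It has a rational point exactly when the surface does. ∎

## 3. Local points on $Y$

In Sections 3 and 4, $F$ is as in Theorem 3, with ring of integers $\mathcal O$, uniformizer $\pi$, and residue field $k$ of order $q$. Let $S$ be the space of symmetric $5\times5$ matrices over $F$. Let $\Omega\subset S$ be the set of matrices of rank $4$ whose nondegenerate part has square discriminant.

### 3.1. A measure and its Fourier transform

Let $\mu$ be the restriction to $\Omega$ of the measure $|dA/d(\det A)|$ on the smooth locus of $\det A=0$. A substitution $A\mapsto g^TAg$ multiplies $\mu$ by a positive constant, and $A\mapsto tA$ multiplies it by $|t|^{10}$.

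Where the kernel of $A$ is spanned by $(\xi,1)$ with $\xi\in\mathcal O^4$, we have $\mu=dA_4\,d\xi$, with $A_4$ the upper left $4\times 4$ block. Five such charts cover $\Omega$, so $\mu$ is finite on compact subsets of $S$.

Fix an additive character $\psi$ that is trivial on $\mathcal O$ but not on $\pi^{-1}\mathcal O$, and put $\hat\varphi(A)=\int_S\varphi(B)\psi(\operatorname{tr}AB)\,dB$. The next computation uses Weil's Gaussian integrals [W]. It is of the same kind as Sweet's functional equations for symmetric matrices (see [I]).

**Lemma 3.1.** *Let $\varphi\geq0$ be locally constant, with compact support in the set of matrices of rank at least $2$. If $\varphi$ is nonzero at some matrix of rank $2$, then $\int\hat\varphi\,d\mu>0$.*

*Proof.* Write $B=\begin{pmatrix}B_3&\beta\\ \beta^T&B_2\end{pmatrix}$, with diagonal blocks of sizes $3$ and $2$. After a partition of unity and changes of basis, it suffices to prove the following for $\varphi$ supported where $\det B_2\neq0$:
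$$\int\hat\varphi\,d\mu=c\int_{\sigma=0}\varphi(B)\,|\det B_2|^{-2}\,d\beta\,dB_2,\qquad c>0.\tag{3.1}$$
Here $\sigma=B_3-\beta B_2^{-1}\beta^T$, so $\sigma=0$ is the locus of rank $2$.

Away from a null set, $\Omega$ is parameterized two-to-one by
$$A=\begin{pmatrix}A_3&b\\ b^T&b^TA_3^{-1}b+\Delta\eta\eta^T\end{pmatrix},\qquad \Delta=\det A_3\ne0,\quad\eta\in F^2 .$$
With $(c_{ij})=\Delta\eta\eta^T$, the measure is $dA_3\,db\,dc_{11}\,dc_{12}/|\Delta c_{11}|=|2|\,dA_3\,db\,d\eta$. Completing the square gives
$$\operatorname{tr}AB=\operatorname{tr}(A_3\sigma)+f(b+A_3\beta B_2^{-1},\eta),\qquad f=(A_3^{-1}\perp\langle\Delta\rangle)\otimes B_2 .$$
The quaternary form $A_3^{-1}\perp\langle\Delta\rangle$ has determinant $1$, so it is isometric to all its nonzero scalar multiples. Therefore $f$ is hyperbolic, of determinant $(\det B_2)^4$.

Let $\Gamma$ be a lattice with $f(\Gamma)\subseteq\mathcal O$. The integral of $\psi(f)$ vanishes on each coset of $\Gamma$ outside the dual lattice. Hence the integral over a large lattice stabilizes. For fixed $A_3$, it does so uniformly for $B$ in the support of $\varphi$, and the translations $A_3\beta B_2^{-1}$ are bounded. Taking $\Gamma$ spanned by a hyperbolic basis shows that the stable value is $|2|^{-4}|\det B_2|^{-2}$. Thus
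$$\int\hat\varphi(A)\,db\,d\eta=|2|^{-4}\int\varphi(B)\,|\det B_2|^{-2}\psi(\operatorname{tr}A_3\sigma)\,d\sigma\,d\beta\,dB_2 .$$
Integrating over $A_3$ gives (3.1), by Fourier inversion in $\sigma$. ∎

### 3.2. From $X$ to $Y$

**Proposition 3.2.** *Let $W\subset S$ have dimension $5$. If $W^\perp$ contains a matrix of rank $2$ and none of rank $1$, then $W$ contains a nonzero element of the closure of $\Omega$.*

*Proof.* Choose coordinates $(s,t)\in F^5\times F^{10}$ on $S$ with $W=\{t=0\}$. In the dual coordinates $(s',t')$ we have $W^\perp=\{s'=0\}$. Let $\varphi_n$ be the indicator function of
$$\{s'\in\pi^n\mathcal O^5,\ t'\in\mathcal O^{10}\smallsetminus\pi\mathcal O^{10}\}.$$
By compactness, it satisfies the hypotheses of Lemma 3.1 for large $n$. Up to a positive factor, $\int\hat\varphi_n\,d\mu$ equals
$$\mu(\pi^{-n}\mathcal O^5\times\mathcal O^{10})-q^{-10}\mu(\pi^{-n}\mathcal O^5\times\pi^{-1}\mathcal O^{10}).$$
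By homogeneity, the subtracted term is $\mu(\pi^{1-n}\mathcal O^5\times\mathcal O^{10})$. So $\Omega$ meets $\{\|s\|=q^n,\ \|t\|\le1\}$. After scaling, it meets $\{\|s\|=1,\ \|t\|\le q^{-n}\}$. A limit point as $n\to\infty$ is the required element. ∎

## 4. Trivial evaluation at finite places

This section proves the following statement.

**Proposition 4.1.** *A $5$-dimensional space $W\subset S$ that contains an anisotropic cone is planar.*

We argue by contradiction, reducing $W$ to the residue field in a sequence of weighted coordinate systems. At each step, the failure of Hensel's lemma to produce a plane forces the reduction to contain certain products of linear forms. In the limit, $W$ itself contains such a product.

### 4.1. Initial forms

A *weighting* is a choice of coordinates $u_1,\dots,u_5$ on $F^5$ and real numbers $\omega_1,\dots,\omega_5$. It defines a norm in the sense of [GI]. The *weight* of a form $f=\sum c_Iu^I$ is
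$$\omega(f)=\min_I(\operatorname{ord}c_I+I\cdot\omega).$$
Its *initial form* $\bar f\in k[u_1,\dots,u_5]$ consists of the terms attaining the minimum, with $c_I$ replaced by the residue of $c_I\pi^{-\operatorname{ord}c_I}$. We call $f$ a *lift* of $\bar f$.

The *class* of $u^I$ is $I\cdot\omega\in\mathbb R/\mathbb Z$. A form over $k$ is *pure* if its monomials have the same class. A nonzero vector in $k^5$ is *pure* if the coordinates $u_i$ that are nonzero on it have the same class. We use the following elementary facts without comment.

* Initial forms are pure and multiplicative. A nonzero pure form has lifts of every weight in its class. Lifts of a pure basis of linear forms define the same norm, so we may change pure coordinates freely.
* If the $\bar f_i$ are independent, then $\omega(\sum c_if_i)=\min\omega(c_if_i)$.
* For a space $W$ of forms, let $\overline W$ be the span of their initial forms. Its nonzero pure elements lift to $W$. Also $\dim\overline W=\dim W$, as one sees by filtering the lattice $\{f\in W:\omega(f)\ge0\}$ modulo $\pi$ by weight.
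* After a small change of weights, the new initial form consists of the terms of $\bar f$ that gain least. If we raise the weights of some variables by any positive amounts, and $\bar f$ has terms free of those variables, then these terms make up the new initial form.

We say that $\overline W$ *covers* a subspace of $k^5$ if every quadratic form on that subspace is the restriction of an element of $\overline W$. It then covers all smaller subspaces.

### 4.2. Two versions of Hensel's lemma

**Lemma 4.2.** *Let $W$ be any space of quadratic forms. Let $a_i,b_i$ be pure linear forms, possibly zero.*

(a) *Suppose that $R=\sum_{i=1}^r a_ib_i$ is a nonzero element of $\overline W$ whose nonzero summands have the same class. Suppose that $\overline W$ covers the common zero space of all the $a_i,b_i$. Then $R$ has a lift $\sum_{i=1}^r\tilde a_i\tilde b_i\in W$, in which $\tilde a_i,\tilde b_i$ lift those $a_i,b_i$ that are nonzero.*

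(b) *Suppose that $a_1b_1,a_2b_2\in\overline W$ are independent. Suppose that, for one pure quadratic form $\rho$, the space $\overline W+k\rho$ covers $\{a_1=a_2=b_i=0\}$ for both $i=1,2$. Then $W$ is planar.*

*Proof.* (a) Lift $R$ to $Q\in W$, of weight $c$. Choose lifts $\tilde a_i,\tilde b_i$ whose weights add to $c$. A zero factor is lifted to zero and given a nominal weight so that this still holds. The error $G=Q-\sum\tilde a_i\tilde b_i$ has weight $c+\delta$ with $\delta>0$.

If $G\ne0$, then $\bar G$ lies in the sum of $\overline W$ and the ideal of the $a_i,b_i$. We can therefore cancel $\bar G$ by correcting $Q,\tilde a_i,\tilde b_i$, each by a term of weight at least $\delta$ more than its own. Products of two corrections have weight at least $c+2\delta$, so the weight of the error increases. Weights of quadratic forms lie in a discrete set, so the iteration converges.

(b) Lift $a_ib_i$ to $Q_i\in W$, of weight $c_i$. We solve simultaneously
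$$Q_i=\tilde a_1\tilde b_{i1}+\tilde a_2\tilde b_{i2}+t_i\tilde\rho\qquad(i=1,2).$$
Start with $\tilde b_{ii}$ lifting $b_i$, and with $\tilde b_{12}=\tilde b_{21}=0$ and $t_i=0$.

Suppose that the $i$th error has weight at least $c_i+\delta$ for both $i$, where $\delta>0$. As in (a), cancel its part of weight $c_i+\delta$ by correcting $Q_i,t_i,\tilde b_{i1},\tilde b_{i2}$ and $\tilde a_i$. For $j\ne i$, the product $\tilde a_j\tilde b_{ij}$ always has weight greater than $c_i$. So the correction to $\tilde a_j$ affects the $i$th equation only in weight greater than $c_i+\delta$, and the iteration converges.

The limits $Q_1,Q_2$ have independent initial forms. Some nonzero combination of them lies in the ideal $(\tilde a_1,\tilde a_2)$. ∎

**For the rest of this section, $W$ has dimension $5$ and is not planar.** Lemma 4.2 then gives two rules, valid for every weighting.

**(H1)** If $a_1b_1+a_2b_2\in\overline W$ is nonzero, with pure factors and summands of the same class, then $\overline W$ does not cover $\{a_1=b_1=a_2=b_2=0\}$.

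**(H2)** If $ba_1,ba_2\in\overline W$, with $a_1,a_2,b$ independent and pure, then the restriction of $\overline W$ to $\{a_1=a_2=b=0\}$ has dimension at most $1$.

### 4.3. Products of two linear forms

Let $L$ be a $2$-dimensional space of linear forms over $k$. Call an element of $S^2L$ *split* if it is a product of two independent linear forms. Both $S^2L$ and $lL$, for $0\ne l\in L$, are spanned by split forms.

**Lemma 4.3.** *A $2$-dimensional subspace of $S^2L$ that contains an anisotropic form contains a split form.*

*Proof.* Each point of $\mathbb P^1(k)$ is a zero of some nonzero member. If no member is split, the subspace therefore contains every $l^2$. In odd characteristic these span $S^2L$. In characteristic $2$ they form a $2$-dimensional space with no anisotropic member. ∎

**Lemma 4.4.** *Let $z,x,y_1,y_2,w$ be pure coordinates. Assume that $y_1,y_2$ have the same class, and that the class of $w$ differs from it by $\frac12$. Put $L=\langle y_1,y_2\rangle$ and $\Lambda=\{z=x=0\}$. Suppose that $zx\in\overline W$, and that $\overline W|_\Lambda$ contains $A'=w^2+N$ with $N\in S^2L$ anisotropic. Put $T=\overline W|_\Lambda\cap S^2L$.*

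(a) *We have $\dim T\le1$ and $N\notin T$.*

(b) *Suppose that $\overline W$ contains pure forms congruent to $z\lambda$ and $x\lambda'$ modulo $(z,x)^2$, with $\lambda,\lambda'\in L$ nonzero. Then $T=0$.*

*Proof.* Note that $A'$ vanishes at no pure vector of $\Lambda$.

(a) Choose a complement $C$ to $\overline W|_\Lambda$ in the quadratic forms in $y_1,y_2,w$, spanned by elements of $S^2L$ and of $wL$. Let $\tilde C$ be spanned by lifts, in the same three variables, of a pure basis of $C$. Apply Lemma 4.2(a), with $r=1$, to $W+\tilde C$. Since $\overline W\cap C=0$, we can choose the lifts of $z,x$ so that
$$Q_0=zx+G_0\in W,\qquad G_0\in\tilde C,\qquad\omega(G_0)>\omega(zx).$$
Here $G_0\ne0$, since $W$ is not planar.

Raise the weights of $z$ and $x$ by $\theta_0=\frac12(\omega(G_0)-\omega(zx))$. The new initial space contains $A'$, $T$ and $zx+\bar G_0$. By (H1), it contains no pure form $zx+ll'$ with $l,l'$ independent pure forms in $y_1,y_2,w$, because $A'$ would be nonzero at the common zero of the four factors. Consequently
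$$\bar G_0\in S^2L\smallsetminus T,\quad\text{and every split form in }T+k\bar G_0\text{ lies in }T.\tag{4.1}$$
Split forms span $S^2L$, so $\dim T\le1$. Lemma 4.3 then gives $N\notin T$.

(b) Suppose that $T=k\tau\ne0$. Raise the weights of $z,x$ by small amounts $\epsilon<\epsilon'<2\epsilon$, chosen to make $\omega(z)-\omega(x)$ irrational. Now
$$\overline W=\langle A',\ \tau,\ z\lambda,\ x\lambda',\ zx\rangle .$$
Choose $\tilde C$ and $Q_0$ for this weighting as in (a). Lift $z\lambda,x\lambda'$ to $Q_1,Q_2\in W$. By subtracting higher weight multiples of lifts of $A'$ and $\tau$, arrange that $G_i=Q_i|_{z=x=0}$ lies in $\tilde C$.

Raise the weights of $z,x$ by a common amount $\theta$. The initial form of $Q_i$ is unchanged until $\theta=\theta_i$, when $\bar G_i$ is added to it. Here $\theta_0$ is defined as in (a), and
$$\theta_1=\omega(G_1)-\omega(z\lambda),\qquad\theta_2=\omega(G_2)-\omega(x\lambda').$$
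By irrationality, the finite $\theta_i$ are distinct. Take $\theta$ to be the smallest.

Suppose that $\theta=\theta_0$. By (4.1), the forms $\tau,\bar G_0\in S^2L$ have no common linear factor. Choose $l\in L$ proportional to neither $\lambda$ nor $\lambda'$. Then $A',\tau,\bar G_0,wl$ span the quadratic forms on $\Lambda\cap\{\lambda=0\}$, and also those on $\Lambda\cap\{\lambda'=0\}$. Lemma 4.2(b), applied to $z\lambda$, $x\lambda'$ and $\rho=wl$, shows that $W$ is planar. This is a contradiction.

Otherwise, by symmetry, we may suppose that $\theta=\theta_2$. Apply (H2) to $z\lambda$ and $zx$. On $\Lambda\cap\{\lambda=0\}$ the forms $\tau,\bar G_2$ are multiples of $A'$, so they vanish there, having no $w^2$ term. Thus $\tau=\lambda l$ and $\bar G_2=\lambda l'$, with $l,l'$ independent and pure, and $l\in L$.

If $l'\in L$, put $u=w$. If $l'\in kw$, choose $u\in L$ proportional to neither $l$ nor $\lambda$. In both cases $\lambda l,\lambda l',A'$ span the quadratic forms on $\Lambda\cap\{u=0\}$. This contradicts (H1) for $zx+u\cdot0$. ∎

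### 4.4. The inductive step

Let $A\in W$ be an anisotropic cone. By uniqueness of the anisotropic quaternary form, we can write
$$A=N_1(x_1,x_2)+\pi N_2(y_1,y_2),$$
where $N_1,N_2$ are integral with anisotropic reductions. Let $D=\langle x_1,x_2,y_1,y_2\rangle$. Give the $x_i$ weight $0$ and the $y_i$ weight $-\frac12$.

A *stage* $(z,n)$ is the weighting obtained by adding a fifth coordinate $z$ of weight $n/2$, with $n\in\mathbb Z$. The space $\overline D$ has two pure parts, each of dimension $2$. Let $L$ be the part with the same class as $z$, let $M$ be the other, and put $L^+=L\oplus kz$. Then $\bar A=N_L+N_M$, with $N_L\in S^2L$ and $N_M\in S^2M$ anisotropic.

Call the stage *admissible* if $\overline W$ contains pure forms $zx+g$ and $z\lambda_0+g'$, where $x\in M$ and $\lambda_0\in L$ are nonzero and $g,g'$ do not involve $z$.

**Lemma 4.5.** *At an admissible stage there is $z'\in z+L$ such that $\overline W$ contains $z'x$ and $z'\lambda$, for some $x\in M\smallsetminus\{0\}$ and $\lambda\in L^+\smallsetminus kz'$.*

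*Proof.* Suppose not. Write $\overline W=W_0\oplus W_1$, with $W_0\subseteq S^2L^+\oplus S^2M$ and $W_1\subseteq M\cdot L^+$. The only pure zeros of $\bar A$ lie on the $z$-axis. So (H1) gives:

$(\ast)$ If a pure form $a_1b_1+a_2b_2\in\overline W$ with pure factors involves $z$, then its four factors are dependent.

In particular $zx+g$ factors. After changing $z$ by an element of $L$, we have $zx\in\overline W$. Write $M=\langle x,w\rangle$. Let $U\subset W_0$ consist of the forms with no $w^2$ term, so that $W_0=k\bar A\oplus U$. By admissibility, $U$ contains a form
$$R=z\lambda_0+(\text{terms free of }z).$$

Let $J$ and $T$ be the kernel and image of the restriction of $U$ to $\{z=x=0\}$. The elements of $J$ have the shape $z\lambda+xm$, with $\lambda\in L^+$ and $m\in M$. We record three facts.

1. We have $\dim T\le1$ and $N_L\notin T$, by Lemma 4.4(a).
2. Either $J\subseteq kz^2+xM$ or $J\subseteq zL^++kx^2$, since by $(\ast)$ it lies in the union of these two spaces. Also $J\cap zL^+\subseteq kz^2$, since we assume that the lemma fails.
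3. If $T\ne0$, then $J\cap xM\subseteq kx^2$. Otherwise (H2), applied to $xz$ and some $xm$ with $m\notin kx$, would give $T=kN_L$.

We next show that $W_1\subseteq xL^+$. Suppose that $x\lambda+w\lambda'\in W_1$ with $\lambda'\ne0$. Applying $(\ast)$ to this form plus multiples of $zx$ gives $\lambda,\lambda'\in kz$. Hence $zM\subseteq\overline W$.

By (H2) for $zx$ and $zw$, subtracting a multiple of $\bar A$ from $R$ then leaves $z\lambda_0+h$ with $h\in S^2M$. Here $h\ne0$, since the lemma fails. Choose a nonzero $x'\in M$ not dividing $h$. The restriction of $\overline W$ to $\{z=x'=0\}$ then contains $N_L$, contrary to Lemma 4.4(a).

So $W_1\subseteq xL^+$, and there are three cases.

**Case 1: $\dim W_1=1$.** Here $\dim U=3$. Fact 2 and the presence of $R$ exclude $J=U$. So $\dim J=2$ and $T\neq0$. By facts 2 and 3, $J$ is $\langle z^2+cxw,\ x^2\rangle$ or $\langle z^2,\ x^2+z\lambda\rangle$. In either case it has a basis congruent modulo $w$ to $z^2$ and $x^2+z\lambda$, for some $\lambda\in L^+$.

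By fact 1 and Lemma 4.3, some element of $W_0$ restricts to a split form $l_1l_2$ on $\{z=x=w=0\}$. Use the second basis element to remove its $x^2$ term, and then the first to adjust its $z^2$ term. This gives
$$(l_1+c_1z)(l_2+c_2z)+wm\in W_0,\qquad m\in M.$$
On $\{l_1+c_1z=l_2+c_2z=w=0\}$ the forms $z,x$ are coordinates. So $J+kzx$ covers this space, contrary to (H1).

**Case 2: $\dim W_1=3$.** Apply (H2) to $xl_1,xl_2$ for independent $l_1,l_2\in L^+$. Since $R$ has no $w^2$ term, it vanishes on $\{x=l_1=l_2=0\}$. As $l_1,l_2$ vary, we find that the $S^2L^+$ component of $R$ vanishes at every $k$-point. It is therefore zero, contrary to $\lambda_0\ne0$.

**Case 3: $W_1=\langle zx,xy\rangle$ with $0\ne y\in L$.** Here $\dim U=2$. For $a\in k$ put $z_a=z+ay$, and define $J_a,T_a$ using $z_a$ in place of $z$. Facts 1–3 hold for each $a$. In particular $J_a\ne0$.

We claim that $J_a\subseteq kz_a^2+xM$ for every $a$. By symmetry it suffices to treat $a=0$. If the claim fails, $J_0$ lies in $zL^++kx^2$ and contains some $z\lambda+cx^2$ with $\lambda\notin kz$. Since $xy\in\overline W$, Lemma 4.4(b) gives $T_0=0$. By fact 2 we may then write $U=J_0=\langle z^2,\ z\lambda+x^2\rangle$, with $\lambda\notin kz$.

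It follows that $y^2\in T_1$, and that $J_1$ contains a form $zz_1+c'x^2$. This form is congruent to $-z_1y$ modulo $(z_1,x)^2$, contradicting Lemma 4.4(b) for $z_1$. The claim follows.

Thus $R\notin J_0$, so $T_0\ne0$ and $U=\langle R,\ cz^2+xm\rangle$. Suppose that $c\ne0$. Then projection to $S^2L^+$ is injective on $U$, and its $2$-dimensional image contains every $z_a^2$. In odd characteristic, $z^2$ and $(z\pm y)^2$ are three independent forms. In characteristic $2$, the image must be $\langle z^2,y^2\rangle$, which does not contain the projection of $R$. Both are contradictions. So $c=0$, and fact 3 gives
$$\overline W=\langle\bar A,\ zx,\ xy,\ x^2,\ R\rangle .$$

Suppose that $\lambda_0\notin ky$, and use $y,\lambda_0$ as a basis of $L$. Subtract multiples of $\bar A$ and $x^2$ from $R$ to remove its $y^2$ and $x^2$ terms. The result is $\lambda_0(z+l)+wm'$, with $l\in L$ and $m'\in M$. On $\{\lambda_0=z+l=w=0\}$ the forms $x,y$ are coordinates, and $x^2,xy,\bar A$ span all quadratic forms. This contradicts (H1).

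Finally, suppose that $\lambda_0\in ky$. Lower the weight of $z$ slightly. The initial space becomes $\langle\bar A,zx,xy,x^2,zy\rangle$. Apply Lemma 4.4 to the product $zy$, with $M$ in the role of $L$. The forms $zx$ and $yx$ satisfy the hypothesis of part (b), but the corresponding space $T$ contains $x^2$. This is again a contradiction. ∎

*Proof of Proposition 4.1.* Planarity is closed, so we may assume that $W$ is general among spaces containing $A$. Fix a fifth coordinate $z$. Then $Q\mapsto\partial Q/\partial z$ has rank $4$ on $W$, so its image meets $D$ in dimension at least $3$. The initial space of this intersection meets both pure parts of $\overline D$ nontrivially. Hence $(z,n)$ is admissible for $n\ll0$.

Suppose that $W$ is not planar and that $(z_n,n)$ is admissible. Lift the form $z'$ of Lemma 4.5 to $z_{n+1}\in z_n+D$, with $\omega(z_{n+1}-z_n)\geq n/2$. Take lifts in $W$ of $z'x$ and $z'\lambda$, and raise the weight of $z_{n+1}$ by $\frac12$. All weights lie in $\frac12\mathbb Z$. So the terms linear in $z'$ remain in the initial forms, and the only other terms there are free of $z'$. Thus $(z_{n+1},n+1)$ is admissible, with the roles of $L$ and $M$ exchanged.

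The $z_n$ converge to a linear form $z_\infty$, which has the same initial form as $z_{n+1}$ at stage $n$. Write the lift of $z'x$ at that stage as
$$Q_n=c_nz_\infty^2+z_\infty l_n+G_n,\qquad l_n\in D,\quad G_n\in S^2D,$$
scaled so that $\omega(l_n)\in\{0,\frac12\}$. Then $\omega(G_n)>n/2$. So $G_n\to0$ while $Q_n\not\to0$, and restriction to $z_\infty=0$ is not injective on $W$. Hence $W$ contains a nonzero multiple of $z_\infty$ and is planar, a contradiction. ∎

## 5. The Brauer–Manin set

### 5.1. Proofs of the main results

*Proof of Theorem 3.* A form $a_1b_1+a_2b_2$ has rank at most $4$, so (3) implies (1).

For (1) ⇒ (2) we follow [HHLV, Lemma 4.3]. Let $e\ne0$ lie in the kernel of a nonzero element of $W$. Then $\dim We\le4$, so some $e'\ne0$ is orthogonal to $We$. The nonzero matrix $ee'^T+e'e^T$ lies in $W^\perp$.

Assume (2). Since planarity is closed, we may perturb $W^\perp$ so that it contains a matrix $B$ of rank exactly $2$. We may also take it to be general among $10$-dimensional spaces containing $B$. The rank $1$ locus in $\mathbb P^{14}$ has dimension $4$, so a general $\mathbb P^9$ through $B$ misses it.

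By Proposition 3.2, $W$ is a limit of $5$-dimensional spaces that meet $\Omega$. The nondegenerate part of an element of $\Omega$ is hyperbolic or anisotropic. So each of these spaces is planar, by definition or by Proposition 4.1. Hence $W$ is planar. ∎

*Proof of Theorem 1.* By Section 2.1, $Y(\mathbb A_K)^{\operatorname{Br}}=Y(\mathbb A_K)^\alpha$. If $H(K_v)=\emptyset$, then $Y(K_v)=\emptyset$. If $H(K_v)\neq\emptyset$ for all finite $v$, then $0\in E_v(P)$ for every $v$, by Theorem 3 and Lemma 2.1. Choosing a point with invariant $0$ at each place proves (a).

If $P$ contains an anisotropic cone over $K_v$, replace the component at $v$ by a point with invariant $\frac12$. This gives an adelic point outside $Y(\mathbb A_K)^\alpha$. If there is no such $v$, then every $E_v(P)$ is $\{0\}$, by Lemma 2.1. This proves (b). ∎

*Proof of Corollary 2.* The cone is a singular member of $P$ over every completion. By the Hasse–Minkowski theorem, it remains anisotropic over some completion. Apply Theorem 1. ∎

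*Proof of Corollary 5.* By Theorem 3, its proof, and Lemma 2.1, the varieties $X,\tilde X,H,Y,Z$ have points over the same completions.

By the Lefschetz theorem, $\operatorname{Pic}\tilde X_{\bar K}=\mathbb Z^2$ with trivial Galois action, $H^2(\mathcal O_{\tilde X})=0$, and $H^3(\tilde X(\mathbb C),\mathbb Z)$ is torsion free. So $\operatorname{Br}\tilde X$ consists of constant classes, and $\tilde X(\mathbb A_K)$ maps into $X(\mathbb A_K)^{\operatorname{Br}}$. Together with Theorem 1, this shows that each of the two Brauer–Manin sets is nonempty exactly when $H(\mathbb A_K)\ne\emptyset$. ∎

### 5.2. Prescribing the local evaluations

We use Ekedahl's sieve in the following form; see [E] and [BBL, Section 3]. Let $\mathcal B\subset\mathbb A^r_{\mathcal O_K}$ be closed, with generic fiber of codimension at least $2$. Let $\Sigma$ be a sufficiently large finite set of places. For $v\in\Sigma$, let $U_v\subseteq K_v^r$ be nonempty, open and stable under scaling. Then the points of $\mathcal O_K^r$ that lie in every $U_v$, and that reduce into $\mathcal B$ at no $v\notin\Sigma$, have positive lower density.

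*Proof of Theorem 4.* Since $Y$ is smooth, projective and geometrically integral, $E_v(P)=\{0\}$ for almost all $v$ and for complex $v$. The other conditions are necessary by Theorem 3 and Lemma 2.1.

For the converse, we first find a nonempty open set $U_v$ of tuples whose regular members have a given allowed value of $E_v$. Suppose that $A\in W$ has rank $4$ and that $Q\in W$ is nonzero at its vertex. Then $t=0$ is a simple root of $\det(A+tQ)$. So every nearby system contains a form isometric to $A$.

* For $\{0,\frac12\}$, take a neighborhood of such a system with $A$ an anisotropic cone.
* For $\{0\}$, take a neighborhood of $\langle x_0x_1,\dots,x_0x_4,\ x_0^2+x_1x_2+x_3x_4\rangle$. Every quadric in this system has a smooth rational point, which is an open condition on the system. The observation above applies to $A=(x_0+x_1)(x_0+x_2)+x_3x_4$ and $Q=x_0x_1$.
* For $\emptyset$ and finite $v$, take a neighborhood of $\{x\mapsto\operatorname{Tr}_{F'/K_v}(tx^2):t\in F'\}$, where $F'/K_v$ is a field extension of degree $5$. This system has no singular member over $K_v$, which is again an open condition.

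Now let $\mathcal B\subset\mathbb A^{75}$ be the union of two loci of tuples $(Q_0,\dots,Q_4)$. On the first, some nontrivial combination of the $Q_i$ has rank at most $2$. Forms of rank at most $2$ have codimension $6$, so this locus has codimension at least $2$.

On the second, all ten plane quintics $\det(t_iQ_i+t_jQ_j+t_lQ_l)=0$ have zero discriminant. These ten discriminants are nonzero polynomials by Bertini's theorem, since the determinant hypersurface is singular in codimension $3$. They have no common factor, since no $Q_i$ occurs in all ten. So this locus also has codimension at least $2$.

Suppose that $v$ has large odd residue characteristic, and that a regular tuple does not reduce into $\mathcal B$ at $v$. One of the ten quintics then has smooth reduction, so $H(K_v)\neq\emptyset$ by the Weil bound and Hensel's lemma. Every primitive combination of the $Q_i$ has reduction of rank at least $3$, and hence has a smooth $K_v$-point. Therefore $E_v(P)=\{0\}$.

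Apply the sieve, with $\Sigma$ containing all remaining places and all $v$ with $E_v\ne\{0\}$. Tuples that do not span a regular system have density zero, and the theorem follows. ∎
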